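\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\newcommand{\CD}{C_{\mathcal D}}
\newcommand{\CR}{C_{\mathcal R}}
\newcommand{\BB}{\mathcal B}
\newcommand{\VV}{\mathcal V}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Zaremba heat content by rescaling]{Heat content asymptotics with Zaremba boundary conditions by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Berg, Gilkey, Kirsten, and Kozlov showed that the heat content of an operator of Laplace type with Zaremba boundary conditions has a complete asymptotic expansion with locally computable coefficients. We give a short proof which uses one energy inequality and a change of scale, and which needs no information about the singularities of the solution. We also determine the fourth coefficient completely. Three of its constants had been left open, and two others require correction.
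\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $m$ with smooth boundary, and let $D$ be an operator of Laplace type on a vector bundle $V$ over $M$. Thus
$$D\phi=-(\phi_{;ii}+E\phi),$$
where `;' denotes covariant differentiation for a connection $\nabla=d+\omega$ on $V$, $E$ is an endomorphism, and repeated indices are summed over an orthonormal frame. We give $V^*$ the dual connection. We take $V$ to be real; the complex case follows by passing to the underlying real bundle. No symmetry is assumed.

Suppose that a smooth hypersurface $\Sigma$ of $\partial M$ cuts $\partial M$ into two compact pieces $\CD$ and $\CR$. Let $e_m$ be the inward unit normal and let $S$ be a smooth endomorphism of $V|_{\CR}$. The Zaremba boundary condition $\BB$ is
$$u=0\ \text{ on }\CD,\qquad u_{;m}+Su=0\ \text{ on }\CR-\Sigma .$$
As in \cite{BGKK}, we work with the weak solution $u=e^{-tD_\BB}\phi$ of the heat equation. Let $dx$, $dx'$, $dz$ be the measures on $M$, $\partial M$, $\Sigma$, and let $\VV$ be the closure in $H^1$ of the sections whose support misses $\CD$. Then $u$ takes values in $\VV$, $u(0)=\phi$, and
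\begin{equation}\label{eq:weak}
\partial_t\int_M\langle u,v\rangle dx+\int_M\{\langle u_{;i},v_{;i}\rangle-\langle Eu,v\rangle\}dx-\int_{\CR}\langle Su,v\rangle dx'=0
\end{equation}
for all $v$ in the corresponding space of sections of $V^*$. For smooth sections $\phi$ of $V$ and $\phi^*$ of $V^*$, the \emph{heat content} is
$$\beta(\phi,\phi^*,D,\BB)(t):=\int_M\langle e^{-tD_\BB}\phi,\phi^*\rangle dx .$$

We must say what it means for a coefficient to be locally computable. All coordinates in the interior are called \emph{adapted}. Near $\partial M$ we require that $x_m$ be the distance to $\partial M$ and that the other coordinates be constant along normal geodesics. Near $\Sigma$ we require in addition that $x_{m-1}$ be related in the same way to $\Sigma\subset\partial M$, with $x_{m-1}\ge0$ on $\CD$. Give $g_{ij}$, $\phi$, $\phi^*$ weight $0$, give $\omega_i$ and $S$ weight $1$, give $E$ weight $2$, and let each derivative add $1$. A \emph{local formula of weight $n$} is a universal finite sum of terms
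$$c(g)\,\langle Q\,\partial^\alpha\phi,\partial^{\alpha'}\phi^*\rangle$$
of total weight $n$. Here $c$ is a smooth scalar function of the matrix $(g_{ij})$, and $Q$ is a product of jets of $g_{ij},\omega_i,E,S$ of positive weight. Formulas of negative weight are zero. A formula is \emph{invariant} if its value does not depend on the adapted coordinates or on the frame for $V$.

\begin{theorem}\label{thm:exist}
For all smooth $\phi$ and $\phi^*$ there is a complete asymptotic expansion $\beta(\phi,\phi^*,D,\BB)(t)\sim\sum_{n\ge0}\beta_nt^{n/2}$ as $t\downarrow0$. Moreover
$$\beta_n=\int_M\beta_n^Mdx+\int_{\CD}\beta_n^{\mathcal D}dx'+\int_{\CR}\beta_n^{\mathcal R}dx'+\int_\Sigma\beta_n^\Sigma dz,$$
where the integrands are invariant local formulas of weights $n$, $n-1$, $n-1$, and $n-2$. Only the last two involve $S$.
\end{theorem}

Let $a,b$ index an orthonormal frame for $\partial M$ and let $u,v$ index one for $\Sigma$. On $\Sigma$, let $e_{m-1}=\partial_{m-1}$ be the unit normal pointing into $\CD$. The second fundamental forms of $\partial M\subset M$ and of $\Sigma\subset\CD$ are $L_{ab}=-\frac12\partial_mg_{ab}$ and $\tilde L_{uv}=-\frac12\partial_{m-1}g_{uv}$. The curvature tensor satisfies $R_{1221}=+1$ on the unit sphere, and $\tilde S$ is the transpose of $S$.

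\begin{theorem}\label{thm:coeff}
The first four coefficients are as follows.
\begin{enumerate}
\item $\beta_0=\int_M\langle\phi,\phi^*\rangle dx$.
\item $\beta_1=-\frac2{\sqrt\pi}\int_{\CD}\langle\phi,\phi^*\rangle dx'$.
\item $\beta_2=-\int_M\langle D\phi,\phi^*\rangle dx+\int_{\CR}\langle\phi_{;m}+S\phi,\phi^*\rangle dx'$
\smallbreak\quad$+\int_{\CD}\{\frac12L_{aa}\langle\phi,\phi^*\rangle-\langle\phi,\phi^*_{;m}\rangle\}dx'+c_0\int_\Sigma\langle\phi,\phi^*\rangle dz$.
\item $\beta_3=\frac4{3\sqrt\pi}\int_{\CR}\langle\phi_{;m}+S\phi,\phi^*_{;m}+\tilde S\phi^*\rangle dx'$
\smallbreak\quad$-\frac2{\sqrt\pi}\int_{\CD}\{\frac23\langle\phi_{;mm},\phi^*\rangle+\frac23\langle\phi,\phi^*_{;mm}\rangle-\langle\phi_{;a},\phi^*_{;a}\rangle+\langle E\phi,\phi^*\rangle$
\smallbreak\qquad$-\frac23L_{aa}\langle\phi,\phi^*\rangle_{;m}+(\frac1{12}L_{aa}L_{bb}-\frac16L_{ab}L_{ab}+\frac16R_{amam})\langle\phi,\phi^*\rangle\}dx'$
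\smallbreak\quad$+\int_\Sigma\{\langle(c_1L_{m-1,m-1}+c_2L_{uu}+c_3\tilde L_{uu}+c_4S)\phi,\phi^*\rangle$
\smallbreak\qquad$+c_5\langle\phi,\phi^*\rangle_{;m-1}+c_6\langle\phi,\phi^*\rangle_{;m}\}dz$.
\item The constants are $c_0=-\frac12$ and
\begin{alignat*}{3}
c_1&=\frac{\pi-4}{3\pi^{3/2}},&\qquad c_2&=\frac{\pi-2}{3\pi^{3/2}},&\qquad c_3&=-\frac1{6\sqrt\pi},\\
c_4&=-\frac{2\pi+4}{3\pi^{3/2}},&c_5&=\frac7{6\sqrt\pi},&c_6&=-\frac2{3\sqrt\pi}.
\end{alignat*}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:exist}, Assertions (1)--(4), and the values of $c_0$, $c_6$, and $c_2-\frac12c_4$ are due to van den Berg, Gilkey, Kirsten, and Kozlov \cite{BGKK}, who left $c_1$, $c_2$, and $c_4$ open. They state that $c_3=c_5=\frac1{2\sqrt\pi}$. The sum of these two values is correct, but the values themselves are not; see Remark \ref{rem:discrepancy}.
\end{remark}

The proof of Theorem \ref{thm:exist} in \cite{BGKK} builds a pointwise expansion of $u$ out of interior, boundary layer, and edge terms. It relies on a solvability theorem for a model problem on the half-plane and on a regularity theorem in weighted Sobolev spaces. We know of no other proof; for related problems see Seeley \cite{Se}, Farrington and Gittins \cite{FG}, and Schilling \cite{Sch}.

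We avoid the pointwise expansion altogether. We cut $\phi$ into pieces of size $\e=\sqrt t$ and rescale each piece. The position of a piece then enters twice, through the coefficients and through the location of the boundary, and we treat these as independent variables. With the boundary held fixed, the space $\VV$ is fixed as well, so smoothness in $\e$ follows by differentiating the weak equation. The result is an exact formula, Equation \eqref{eq:exact}, whose terms are smooth at $\e=0$. We do not recover the pointwise expansion of \cite{BGKK}, nor do we treat data which are singular along $\Sigma$.

The ingredients are familiar. The weighted energy inequality goes back to Gaffney \cite{Ga} and Davies \cite{Da}, and we use it to prove a form of Kac's principle of not feeling the boundary \cite{Kac}. Expansion in a rescaling parameter is used by Getzler \cite{Ge} and, closer to our purpose, by Colin de Verdi\`ere, Hillairet, and Tr\'elat \cite{CHT}. Integrals in which one variable occurs at two scales are studied by Br\"uning and Seeley \cite{BS}.

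We quote two results. For Theorem \ref{thm:exist} we need only Lions' existence theorem, which is stated in Section \ref{sec:energy}. For Theorem \ref{thm:coeff} we also use, as does \cite{BGKK}, the fact that Assertions (1)--(4) hold for pure Dirichlet and pure Robin conditions, where $\Sigma$ is empty; see \cite{BDG,BG} and \cite[Chapter 2]{Gi}.

The paper is arranged as follows. In Sections \ref{sec:form}--\ref{sec:half} we deduce Theorem \ref{thm:coeff} from Theorem \ref{thm:exist}. The invariance argument of Section \ref{sec:form} and the warped product of Section \ref{sec:warp} follow the ideas of \cite{BGKK}. In Section \ref{sec:half}, a single explicit function replaces their Bessel series. Theorem \ref{thm:exist} is proved in Sections \ref{sec:energy}--\ref{sec:proof}, which use nothing from the earlier sections except the elementary Lemma \ref{lem:normal}.

\section{The form of the invariants on $\Sigma$}\label{sec:form}

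Integration by parts makes the integrands ambiguous, so we first normalize them. Let $\nabla_m$ and $\nabla_{m-1}$ be the covariant derivatives along $\partial_m$ and $\partial_{m-1}$. Near $\partial M$ and near $\Sigma$, respectively, these do not depend on the adapted chart.

\begin{lemma}\label{lem:normal}
Let $\gamma(\phi,\phi^*)$ be bilinear. Suppose that, for $\phi$ supported in any sufficiently small adapted chart, $\gamma$ is a sum of integrals over $M$, $\CD$, $\CR$, $\Sigma$ of local formulas of weights $n$, $n-1$, $n-1$, $n-2$. Then, for all $\phi$,
\begin{equation}\label{eq:normal}
\begin{split}
\gamma={}&\int_M\langle\phi,P\phi^*\rangle dx+\sum_j\int_{\CD}\langle\nabla_m^j\phi,P_j^{\mathcal D}\phi^*\rangle dx'\\
&+\sum_j\int_{\CR}\langle\nabla_m^j\phi,P_j^{\mathcal R}\phi^*\rangle dx'+\sum_{i,j}\int_\Sigma\langle\nabla_{m-1}^i\nabla_m^j\phi,P_{ij}\phi^*\rangle dz .
\end{split}
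\end{equation}
The integrands are invariant local formulas of the same weights, and they are determined by $\gamma$.
\end{lemma}

\begin{proof}
Work in a chart. Integrate by parts over $M$ to remove all derivatives from $\phi$. Then integrate by parts over $\CD$ and $\CR$, and finally over $\Sigma$, to remove the tangential derivatives from $\phi$. Each step produces local formulas, and each boundary term has weight one less than the integrand it comes from. This gives \eqref{eq:normal} in the chart.

Sections $\phi$ supported in the interior determine $P\phi^*$. Those supported away from $\Sigma$ then determine $P_j^{\mathcal D}\phi^*$ and $P_j^{\mathcal R}\phi^*$, since normal derivatives can be prescribed freely. General $\phi$ determine $P_{ij}\phi^*$ for the same reason. Hence the integrands agree on overlapping charts. A partition of unity applied to $\phi$ completes the proof.
\end{proof}

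Assume Theorem \ref{thm:exist} and let $n\le3$. Let $\gamma$ be $\beta_n$ minus the integrals over $M$, $\CD$, and $\CR$ listed in Theorem \ref{thm:coeff}. If $\phi$ is supported in a small chart which misses $\Sigma$, then by locality $\beta_n$ is the same as for a pure Dirichlet or pure Robin problem, so $\gamma=0$. By Lemma \ref{lem:normal}, $\gamma$ is the integral over $\Sigma$ of an invariant local formula of weight $n-2$.

At a given point of $\Sigma$, choose normal coordinates on $\Sigma$ and a frame with $\omega=0$. Then $g_{ij}=\delta_{ij}$, and the only first derivatives of $g$ which remain are $-2L_{ab}$ and $-2\tilde L_{uv}$. Assertions (1)--(3) follow. A formula of weight $1$ is a linear combination of
$$L_{ab}\langle\phi,\phi^*\rangle,\quad\tilde L_{uv}\langle\phi,\phi^*\rangle,\quad\langle S\phi,\phi^*\rangle,\quad\langle\phi_{;i},\phi^*\rangle,\quad\langle\phi,\phi^*_{;i}\rangle .$$
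Averaging over permutations and sign changes of $x_1,\dots,x_{m-2}$ leaves only $L_{m-1,m-1}$, $L_{uu}$, $\tilde L_{uu}$, $S$, and the derivatives with $i=m-1,m$. The derivatives of $\phi$ and of $\phi^*$ have equal coefficients because the scalar Laplacian is self-adjoint. Products with a circle and direct sums show that the constants depend neither on $m$ nor on the rank of $V$. This proves Assertion (4).

\section{Two relations from a warped product}\label{sec:warp}

Let $\Pi=[-1,1]\times[0,1]$, with coordinates $(x,y)$. Glue two copies of $\Pi$ along their vertical sides to form a flat cylinder $M_1$, and let $\CD$ consist of the two copies of $[0,1]\times\{0\}$. In this section and the next, all data are the same on both copies, and we integrate over one copy only. Thus $\Sigma$ is the origin, $e_{m-1}=\partial_x$, and $e_m=\partial_y$.

Let $f$ be a smooth function on $\Pi$ supported near the origin, and let $h=1+sf$ for small $s$. Give $M_1\times\RR/\mathbb Z$ the metric $dx^2+dy^2+h^4d\Theta^2$, and let $\Delta$ be its scalar Laplacian with $S=0$. Then
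$$L_{m-1,m-1}=0,\quad L_{uu}=-2h_y/h,\quad\tilde L_{uu}=-2h_x/h,\quad R_{amam}=(h^2)_{yy}/h^2 .$$
On functions independent of $\Theta$, the unitary map $u\mapsto hu$ carries $\Delta$ to the operator $D$ on $M_1$ with
$$\omega=0,\qquad E=-(h_{xx}+h_{yy})/h,\qquad S=-h_y/h .$$
Hence $\beta_3(1,1,\Delta,\BB)=\beta_3(h,h,D,\BB)$. The integrals over $\CR$ vanish on both sides. Differentiate at $s=0$ to obtain
\begin{multline*}
-\frac2{\sqrt\pi}\int_0^1\tfrac13f_{yy}(x,0)\,dx-2c_2f_y(0)-2c_3f_x(0)\\
=-\frac2{\sqrt\pi}\int_0^1(\tfrac13f_{yy}-f_{xx})(x,0)\,dx+(2c_6-c_4)f_y(0)+2c_5f_x(0).
\end{multline*}
Since $\int_0^1f_{xx}(x,0)\,dx=-f_x(0)$, we conclude that
\begin{equation}\label{eq:relations}
c_3+c_5=\frac1{\sqrt\pi}\qquad\text{and}\qquad c_2-\tfrac12c_4+c_6=0 .
\end{equation}

\section{A computation on the half-plane}\label{sec:half}

The operators in this section are self-adjoint and bounded below. Taking the Laplace transform in Theorem \ref{thm:exist} therefore gives
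\begin{equation}\label{eq:laplace}
\int\langle(1+\e^2D_\BB)^{-1}\phi,\phi^*\rangle\sim\sum_{n\ge0}\Gamma(1+\tfrac n2)\beta_n\e^n .
\end{equation}

\subsection{The model solution}
We use Sommerfeld's solution of the half-plane problem \cite{So}, at imaginary frequency. Let $(r,\vartheta)$ be polar coordinates on $\{y\ge0\}$, and set
$$\sigma=\sqrt r\cos\tfrac\vartheta2,\quad\tau=\sqrt r\sin\tfrac\vartheta2,\quad W_\pm=\tfrac12e^{\pm y}\erfc(\tau\pm\sigma),\quad W=W_++W_- .$$
Since $(\tau\pm\sigma)^2=r\pm y$, we have $dW_\pm=\pm W_\pm dy-\pi^{-1/2}e^{-r}d(\tau\pm\sigma)$. Thus
$$W_x=\kappa:=(\pi r)^{-1/2}e^{-r}\sin\tfrac\vartheta2,\qquad W_y=W_+-W_--(\pi r)^{-1/2}e^{-r}\cos\tfrac\vartheta2 .$$
Differentiating once more gives $W_{xx}+W_{yy}=W$. On $\vartheta=0$ we have $W=1$, and on $\vartheta=\pi$ we have $W_y=0$. Because $\erfc s\le e^{-s^2}$ for $s\ge0$, the function $Z:=W-\one_{x>0}e^{-y}$ satisfies $|Z|\le e^{-r}$.

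Let $\hat\kappa(\xi,y)=\int e^{-ix\xi}\kappa\,dx$ and $\Lambda=(1+\xi^2)^{1/2}$. Then $\hat\kappa$ is bounded, $\hat\kappa_{yy}=\Lambda^2\hat\kappa$, and $\hat\kappa(\xi,0)=(1-i\xi)^{-1/2}$. Hence
$$\hat\kappa=e^{-y\Lambda}(1-i\xi)^{-1/2}=e^{-y}\{1+\tfrac i2\xi-(\tfrac38+\tfrac y2)\xi^2+O(\xi^3)\}.$$
Integration by parts on the two half-lines now yields
\begin{equation}\label{eq:linear}
\begin{split}
\int Z\,dx&=-\int x\kappa\,dx=\tfrac12e^{-y},\\
\int xZ\,dx&=-\tfrac12\int x^2\kappa\,dx=-(\tfrac38+\tfrac y2)e^{-y}.
\end{split}
\end{equation}
Next write $W=\int_{-\infty}^x\kappa$, and use $2\max(x,x')=x+x'+|x-x'|$ together with $|x|=\frac1\pi\int_\RR(1-\cos x\xi)\xi^{-2}d\xi$. We obtain
\begin{align*}
N(y)&:=\int(W^2-\one_{x>0}e^{-2y})\,dx=-\iint\max(x,x')\kappa(x,y)\kappa(x',y)\,dx\,dx'\\
&=\tfrac12e^{-2y}-\frac1{2\pi}\int_\RR(e^{-2y}-\Lambda^{-1}e^{-2y\Lambda})\,\xi^{-2}d\xi .
\end{align*}
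The integral $\int_\RR(1-\Lambda^{-j})\xi^{-2}d\xi=j\int_\RR\Lambda^{-j-2}d\xi$ equals $2$ for $j=1$ and $4$ for $j=3$. Therefore
\begin{equation}\label{eq:quadratic}
N(0)=\frac12-\frac1\pi,\qquad\int_0^\infty yN(y)\,dy=\frac18-\frac1{2\pi}.
\end{equation}

Let $\Delta$ be the flat Laplacian on $M_1$ with $S=0$. Put $v_\e=1-(1+\e^2\Delta_\BB)^{-1}1$ and $W_\e=W(x/\e,y/\e)$ on each copy of $\Pi$. The function $1-W_\e$ is continuous, lies in $H^1$, and vanishes on $\CD$, so it lies in $\VV$. The normal derivative of $W_\e$ on the top and on the vertical sides of $\Pi$ is $O(\e^\infty)$. By Green's formula and density,
$$\int_\Pi(\e^2dW_\e\cdot dh+W_\e h)=O(\e^\infty)\|h\|_{H^1}\qquad\text{for }h\in\VV .$$
The same integral vanishes for $v_\e$. Taking $h=W_\e-v_\e$ gives
\begin{equation}\label{eq:close}
\|W_\e-v_\e\|_{H^1}=O(\e^\infty).
\end{equation}

\subsection{The constants $c_0$, $c_5$, and $c_6$}
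Let $\phi=1$ and let $\phi^*$ be supported near the origin. By Taylor's theorem and \eqref{eq:linear},
\begin{align*}
\int_\Pi W_\e\phi^*={}&\int_0^1(\e\phi^*+\e^2\phi^*_y+\e^3\phi^*_{yy})(x,0)\,dx\\
&+\tfrac12\e^2\phi^*(0)+\e^3\{\tfrac12\phi^*_y(0)-\tfrac78\phi^*_x(0)\}+O(\e^4).
\end{align*}
By \eqref{eq:laplace} and \eqref{eq:close}, this is asymptotic to $-\sum_{n\ge1}\Gamma(1+\frac n2)\beta_n\e^n$. The integral over $[0,1]$ accounts exactly for the terms on $\CD$ in Theorem \ref{thm:coeff}. Hence
\begin{equation}\label{eq:c056}
c_0=-\tfrac12,\qquad\Gamma(\tfrac52)c_5=\tfrac78,\qquad\Gamma(\tfrac52)c_6=-\tfrac12 .
\end{equation}

\subsection{The constants $c_1$ and $c_4$}
Let $a$ and $b$ be small real numbers. Give $M_1$ the metric $(1+ay)(dx^2+dy^2)$ and let $D$ be the scalar Laplacian. Take $S=b$ on $y=0$, $S=0$ on $y=1$, and $\phi=\phi^*=1$. On $y=0$ we have $L_{m-1,m-1}=-a/2$ and $R_{amam}=O(a^2)$. For small $\e$, the variational characterization of the resolvent shows that $\mu(a,b):=\int\{1-(1+\e^2D_\BB)^{-1}1\}$ satisfies
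$$\mu(a,b)=\min_{1-v\in\VV}\Big\{\int_\Pi\{\e^2|dv|^2+(1+ay)v^2\}dx\,dy-\e^2b\int_{-1}^0(1-v(x,0))^2dx\Big\}.$$
For $a=b=0$ the minimizer is $v_\e$. Using it as a trial function, we get from \eqref{eq:linear}--\eqref{eq:close} that
$$\mu(a,b)-\mu(0,0)\le(\tfrac a4-b)\e^2+\{a(\tfrac18-\tfrac1{2\pi})+b(\tfrac12+\tfrac1\pi)\}\e^3+O(\e^\infty).$$
On the other hand, \eqref{eq:laplace} and Assertions (2)--(4) give
$$\mu(a,b)-\mu(0,0)=(\tfrac a4-b)\e^2+\Gamma(\tfrac52)\{\tfrac a2c_1-bc_4+O(a^2+b^2)\}\e^3+O(\e^4).$$
Let $\e\to0$ to compare the coefficients of $\e^3$. The resulting inequality holds for all small $a$ and $b$ of either sign, so its linear terms agree:
\begin{equation}\label{eq:c14}
\Gamma(\tfrac52)c_1=\tfrac14-\tfrac1\pi,\qquad\Gamma(\tfrac52)c_4=-\tfrac12-\tfrac1\pi .
\end{equation}
Since $\Gamma(\frac52)=\frac34\sqrt\pi$, Assertion (5) follows from \eqref{eq:relations}, \eqref{eq:c056}, and \eqref{eq:c14}. \qed

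\begin{remark}\label{rem:discrepancy}
In \cite[Section 4]{BGKK} the heat kernel of the half-plane is split into two parts, and the whole contribution of $\Sigma$ is attributed to the second. If $K_t$ is the free kernel, the first part is
$$K_t(x-x',y-y')-\sgn(x_0)K_t(x-x',y+y'),\qquad x_0=\frac{xy'+x'y}{y+y'} .$$
Take $\phi=1$ and $\phi^*=\phi^*(x)$. Write $x=x_0+s\delta$, where $\delta=x-x'$ and $s=y/(y+y')$. Expanding $\phi^*$ to second order about $x_0$ produces the term
$$\phi^*_x(0)\iiint s^2\delta^2K_t(\delta,y+y')\,d\delta\,dy\,dy'=\frac2{3\sqrt\pi}\,\phi_x^*(0)\,t^{3/2}.$$
Thus the first part also contributes to $c_5$, by exactly $\frac7{6\sqrt\pi}-\frac1{2\sqrt\pi}$. As a further check, let $\CD$ be a flat unit disc in an insulated plane. Our constants give the rate of heat loss $\pi\{(\pi t)^{-1/2}+1+(t/4\pi)^{1/2}+\cdots\}$, which agrees with the short-time series used for disc electrodes \cite{MO}.
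\end{remark}

\section{Energy estimates}\label{sec:energy}

We now turn to Theorem \ref{thm:exist}. Let $\Omega$ be $M$, $\RR^m$, or a closed half-space, equipped with a Riemannian metric (the Euclidean one in the last two cases) and with a bundle carrying a fiber metric and a connection. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and put $Ju=(u,\nabla u)$. A \emph{problem} $(\Omega,B,A)$ consists of a closed set $B\subset\partial\Omega$ and a field $A$ of linear maps acting on pairs $\xi=(\xi_0,\xi')$, such that for some $K$
\begin{equation}\label{eq:K}
|A|\le K,\qquad A\xi\cdot\xi\ge K^{-1}|\xi|^2-K|\xi_0|^2 .
\end{equation}
Let $\VV$ be the closure in $H^1$ of the sections whose support misses $B$. This space is preserved by multiplication by bounded Lipschitz functions.

Let $0<T\le1$. Lions' theorem \cite[Chapter 3]{LM} states that, for any \emph{data} $f\in L^2(\Omega)$ and $F\in L^2((0,T)\times\Omega)$, there is a unique $u\in L^2(0,T;\VV)\cap H^1(0,T;\VV')$ with
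\begin{equation}\label{eq:problem}
\partial_t(u,v)+(AJu,Jv)=(F,Jv)\quad\text{for all }v\in\VV,\qquad u(0)=f .
\end{equation}
Elements of this space are continuous in $t$ with values in $L^2$, and the inner product of two of them is absolutely continuous and obeys the Leibniz rule.

\begin{lemma}\label{lem:energy}
Let $w>0$ be locally Lipschitz with $|dw|\le kT^{-1/2}w$. There is a constant $C$, depending only on $K$ and $k$, such that
$$\sup_{t\le T}\|wu(t)\|^2+\int_0^T\|wJu\|^2dt\le C\Big(\|wf\|^2+\int_0^T\|wF\|^2dt\Big).$$
\end{lemma}

\begin{proof}
By truncation and monotone convergence we may assume that $w$ is bounded. Test the equation against $w^2u$. Since $|J(w^2u)-w^2Ju|\le2kT^{-1/2}w^2|u|$, Equation \eqref{eq:K} and Young's inequality give
$$\partial_t\|wu\|^2+K^{-1}\|wJu\|^2\le CT^{-1}\|wu\|^2+C\|wF\|^2 .$$
Now apply Gronwall's inequality.
\end{proof}

\begin{lemma}\label{lem:local}
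Suppose that two problems coincide over a relatively open set $U$. Let $u_1,u_2$ be their solutions with the same data $(f,0)$, where $\supp f\subset U$. Let $\zeta\in C_c^\infty(U;[0,1])$ equal $1$ within distance $\rho$ of $\supp f$ in both manifolds. Let $\psi_1,\psi_2$ be bounded sections which agree on $U$. Then for every $k\ge0$,
$$|(u_1(T),\psi_1)-(u_2(T),\psi_2)|\le C(1+\operatorname{vol}U)(\sqrt T/\rho)^k .$$
Here $C$ depends only on $k$, $K$, $m$, on bounds for $\|f\|$, $|\psi_i|$, $|d\zeta|$, and the diameter of $\supp f$, and on $M$ if it is one of the manifolds.
\end{lemma}

\begin{proof}
Let $\delta=\dist(\cdot,\supp f)$, and apply Lemma \ref{lem:energy} with $w=(1+\delta/\sqrt T)^{k+m}$. On the set $\{\zeta\ne1\}$ we have $w\ge(\rho/\sqrt T)^k(1+\delta)^m$, and $(1+\delta)^{-m}$ lies in $L^2$. Hence, for $i=1,2$,
\begin{equation}\label{eq:tail}
\|u_i(T)\|_{L^1(\{\zeta\ne1\})}+\|Ju_i\|_{L^2((0,T)\times\{\zeta\ne1\})}\le C(\sqrt T/\rho)^k .
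\end{equation}
This controls the contribution of $(1-\zeta)u_i$. Put $h=u_1-u_2$ on $U$, test both equations against $\zeta v$, and subtract. We find that $\zeta h$ solves the first problem with data $(0,F)$, where
$$(F,Jv)=(AJ(\zeta h),Jv)-(AJh,J(\zeta v)),\qquad|F|\le2K|d\zeta|\,|Jh| .$$
Since $d\zeta=0$ where $\zeta=1$, Equation \eqref{eq:tail} and Lemma \ref{lem:energy} with $w=1$ give $\|\zeta h(T)\|\le C(\sqrt T/\rho)^k$. The Cauchy--Schwarz inequality on $U$ completes the proof.
\end{proof}

\section{Rescaled model problems}\label{sec:model}

\subsection{Reduction to a half-space}
We assume $m\ge2$; if $m=1$, omit the variable $x_{m-1}$ and the terms on $\Sigma$ throughout. Set
$$\Omega=\{x\in\RR^m:x_m\ge0\},\qquad B=\{x_m=0,\ x_{m-1}\ge0\}.$$
Fix a point of $M$, and choose adapted coordinates and a frame near it. After a translation, a small ball or half-ball $U$ about this point is a relatively open subset of $\Omega$ with $\CD\cap U=B\cap U$. Let $\phi$ have compact support in $U$.

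Extend $S$ and $e_m$ smoothly over $M$ so that, on $U$, $S$ is independent of $x_m$ and $e_m=\partial_m$. If the point is not in $\CR$, take $S=0$ on $U$. For $u\in\VV$, the divergence theorem gives
$$-\int_{\CR}\langle Su,v\rangle dx'=\int_M\operatorname{div}(\langle Su,v\rangle e_m)\,dx .$$
Choose an auxiliary metric on $M$, and an auxiliary fiber metric and connection on $V$, all of which are the standard flat ones over $U$. Use them to identify the densities $v\,dx$ with sections of $V$. Then \eqref{eq:weak} takes the form \eqref{eq:problem} with $F=0$. Over $U$, the section $\phi^*$ becomes $\psi=\sqrt{\det g}\,\phi^*$ and, with the convention $\partial_0u=u$,
$$AJu\cdot Jv=\sum_{i,j=0}^mA^{ij}\partial_iu\cdot\partial_jv .$$
Here $A^{ij}=g^{ij}\operatorname{Id}$ for $i,j\ge1$. In general $A^{ij}$ is a universal expression of weight $\delta_{i0}+\delta_{j0}$ in the jets of $g,\omega,E,S$.

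Extend $A$, $\phi$, and $\psi$ smoothly from $U$ to $\RR^m$. We arrange that $\phi$ and $\psi$ have compact support, that $\phi=0$ on $\Omega-U$, that $A$ is constant outside a compact set, and that its principal part stays scalar and positive definite. Let $u$ solve $(\Omega,B,A)$ with data $(\phi,0)$, and put $b(t)=(u(t),\psi)$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:reduction}
\beta(\phi,\phi^*,D,\BB)(t)=b(t)+O(t^\infty).
\end{equation}

\subsection{The rescaled family}
Fix $\chi\in C_c^\infty(\{|X|<1\})$ with $\int\chi=1$. For $\theta=(\e,p)\in[0,1]\times\RR^m$, define
\begin{gather*}
A_\theta^{ij}(X)=\e^{\delta_{i0}+\delta_{j0}}A^{ij}(p+\e X),\\
f_\theta(X)=\chi(X)\phi(p+\e X),\qquad\psi_\theta(X)=\psi(p+\e X).
\end{gather*}
The $A_\theta$ satisfy \eqref{eq:K} with a single $K$. Every $\theta$-derivative of $A_\theta$, $f_\theta$, or $\psi_\theta$ is bounded by a polynomial in $|X|$, uniformly in $\theta$.

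By a \emph{model} we mean a pair $(\Omega',B')$, where $\Omega'$ is $\RR^m$ or a half-space and $B'\subset\partial\Omega'$ is closed. The model does not depend on $\theta$. Given a model, let $u_\theta$ solve $(\Omega',B',A_\theta)$ with data $(f_\theta,0)$ and $T=1$, and set
$$G(\theta)=(u_\theta(1),\psi_\theta).$$

\begin{lemma}\label{lem:model}
\ \begin{enumerate}
\item $G$ is smooth on $[0,1]\times\RR^m$. Each derivative is bounded uniformly in $\theta$ and in the model.
\item If two models coincide in $\{|X|<\rho\}$, then for all $\alpha$ and $k$ their functions $G_1,G_2$ satisfy $|\partial_\theta^\alpha(G_1-G_2)|\le C_{\alpha,k}(1+\rho)^{-k}$.
\item At $\e=0$, $\partial_\theta^\alpha G$ is a linear combination of the monomials $\langle Q\partial^{\alpha'}\phi,\partial^{\alpha''}\phi^*\rangle$ of weight $|\alpha|$, evaluated at $p$. The coefficients are scalars which depend only on $g(p)$, $\chi$, and the model.
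\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the Fr\'echet spaces of data and of solutions for which the two sides of Lemma \ref{lem:energy} are finite for all the weights $w=(1+|X|)^k$. The solution map is bounded for each weight, uniformly in $\theta$ and in the model. Multiplication by a $\theta$-derivative of $A_\theta$ costs only a fixed power of $1+|X|$.

For the moment allow general data $(f_\theta,F_\theta)$. The difference $u_{\theta'}-u_\theta$ solves the problem at $\theta$ with data
$$\big(f_{\theta'}-f_\theta,\ F_{\theta'}-F_\theta-(A_{\theta'}-A_\theta)Ju_{\theta'}\big).$$
So data which are continuous in $\theta$ give a solution which is continuous in $\theta$. If the data are $C^1$, divide by the increment and pass to the limit. Each first partial derivative $\partial u_\theta$ then exists and solves the problem at $\theta$ with data
\begin{equation}\label{eq:derivative}
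\big(\partial f_\theta,\ \partial F_\theta-(\partial A_\theta)Ju_\theta\big).
\end{equation}
By induction on $j$, data of class $C^j$ give a solution of class $C^j$, and uniform bounds on the derivatives of the data give uniform bounds on those of the solution. Since the derivatives of $\psi_\theta$ grow polynomially, (1) follows.

(2) By (1) we may assume $\rho\ge4$. For $\alpha=0$, apply Lemma \ref{lem:local} with a cutoff which equals $1$ on $\{|X|\le\rho-1\}$; the volume factor is $O(\rho^m)$ and $k$ is arbitrary. For higher derivatives, use induction on $|\alpha|$, the bounds in (1), and the inequality
$$\sup|\partial H|\le2h^{-1}\sup|H|+h\sup|\partial^2H|\qquad(0<h\le\tfrac12),$$
which follows from Taylor's theorem. Take $h=\frac12(1+\rho)^{-k}$.

(3) At $\e=0$ the only non-zero blocks of $A_\theta$ are the constants $g^{ij}(p)\operatorname{Id}$. The solution map therefore acts componentwise and is determined by $g(p)$ and the model. At $\e=0$, a $\theta$-derivative of order $j$ of $A_\theta$, $\psi_\theta$, or $\phi(p+\e X)$ is a polynomial in $X$ whose coefficients have weight $j$ in the jets at $p$. Apply \eqref{eq:derivative} repeatedly. By induction, $\partial_\theta^\alpha u_\theta$ at $\e=0$ is a finite sum of terms $h(X,t)\,Q\,\partial^{\alpha'}\phi(p)$ of weight $|\alpha|$, where $h$ is scalar and depends only on $g(p)$, $\chi$, and the model. Pairing with the derivatives of $\psi_\theta$ gives (3).
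\end{proof}

\section{Existence of the asymptotic expansion}\label{sec:proof}

Let $G^0(\theta)$ be the function $G$ for the model $(\RR^m,\emptyset)$. For $Y=(Y_1,Y_2)\in\RR^2$, consider the half-space $\{X_m\ge-Y_2\}$. Let $G^{\mathcal D}(\theta;Y_2)$, $G^{\mathcal R}(\theta;Y_2)$, and $G^{\mathcal Z}(\theta;Y)$ be the functions $G$ obtained by taking $B'$ to be the whole boundary, the empty set, and the part of the boundary where $X_{m-1}\ge-Y_1$, respectively. These functions are smooth in $Y$ as well: translate $X$ to fix the model, and adjoin $Y$ to $\theta$ in the proof of Lemma \ref{lem:model}(1).

Write $p=(z,y)$ with $z\in\RR^{m-2}$ and $y=(y_1,y_2)$. For $\e>0$, decompose
$$\phi(x)=\int_{\RR^m}\e^{-m}\chi\Big(\frac{x-p}\e\Big)\phi(x)\,dp .$$
For the piece centered at $p$, substitute $x=p+\e X$ and divide time by $\e^2$. This turns $A$ into $A_\theta$ and turns $(\Omega,B)$ into the model which defines $G^{\mathcal Z}(\,\cdot\,;y/\e)$. The Jacobian cancels the factor $\e^{-m}$. By linearity,
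\begin{equation}\label{eq:twoscale}
b(\e^2)=\int_{\RR^m}G^{\mathcal Z}(\e,p;y/\e)\,dp .
\end{equation}

Define
\begin{gather*}
H^{\mathcal D}=G^{\mathcal D}-\one_{Y_2>0}G^0,\qquad H^{\mathcal R}=G^{\mathcal R}-\one_{Y_2>0}G^0,\\
H^\Sigma=G^{\mathcal Z}-\one_{Y_1>0}G^{\mathcal D}-\one_{Y_1\le0}G^{\mathcal R},
\end{gather*}
so that
$$G^{\mathcal Z}=\one_{Y_2>0}G^0+\one_{Y_1>0}H^{\mathcal D}+\one_{Y_1\le0}H^{\mathcal R}+H^\Sigma .$$
If $Y_2>0$, the half-space coincides with $\RR^m$ in $\{|X|<Y_2\}$. If $Y_2<-1$, it misses $\supp\chi$, so $G^{\mathcal D}=G^{\mathcal R}=0$. The Zaremba model coincides in $\{|X|<|Y|\}$ with the Dirichlet model if $Y_1>0$, and with the Robin model if $Y_1\le0$. By Lemma \ref{lem:model}, for all $\alpha$ and $k$,
\begin{equation}\label{eq:decay}
|\partial_\theta^\alpha H^{\mathcal D}|+|\partial_\theta^\alpha H^{\mathcal R}|\le C_{\alpha,k}(1+|Y_2|)^{-k},\qquad|\partial_\theta^\alpha H^\Sigma|\le C_{\alpha,k}(1+|Y|)^{-k}.
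\end{equation}
Insert the decomposition of $G^{\mathcal Z}$ in \eqref{eq:twoscale}. Substitute $y_2=\e Y_2$ in the two middle terms and $y=\e Y$ in the last. We obtain
\begin{equation}\label{eq:exact}
\begin{split}
b(\e^2)={}&\int_\Omega G^0(\e,p)\,dp\\
&+\e\int_{y_1>0}\int_\RR H^{\mathcal D}(\e,z,y_1,\e Y_2;Y_2)\,dY_2\,dy_1\,dz\\
&+\e\int_{y_1<0}\int_\RR H^{\mathcal R}(\e,z,y_1,\e Y_2;Y_2)\,dY_2\,dy_1\,dz\\
&+\e^2\int_{\RR^{m-2}}\int_{\RR^2}H^\Sigma(\e,z,\e Y;Y)\,dY\,dz .
\end{split}
\end{equation}
Each integrand vanishes unless its argument $p$ is within distance $1$ of $\supp\phi$. Differentiating in $\e$ introduces only powers of the integration variables $Y_i$, and these are absorbed by \eqref{eq:decay}. Hence \emph{the right side of \eqref{eq:exact} is a smooth function of $\e\in[0,1]$}. Taylor's theorem, Equation \eqref{eq:reduction}, and a partition of unity applied to $\phi$ give the complete asymptotic expansion.

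It remains to read off locality. The coefficient of $\e^n$ in the last line of \eqref{eq:exact} is the integral in $z$ of
$$\sum_{j+|\alpha|=n-2}\frac1{j!\,\alpha!}\int_{\RR^2}Y^\alpha\,(\partial_\e^j\partial_y^\alpha H^\Sigma)(0,z,0;Y)\,dY .$$
By Lemma \ref{lem:model}(3), for each $g(p)$ the integrand lies in the finite dimensional space spanned by the monomials of weight $n-2$ in the jets at $p=(z,0)$. The integral therefore lies in the same space. Its coefficients are smooth in $g(p)$. Indeed, if $A,\phi,\psi$ depend smoothly on further parameters, these may be adjoined to $\theta$ in Lemma \ref{lem:model}(1,2) and in \eqref{eq:decay}, and we may take the finitely many jets concerned as such parameters. Thus we have a local formula of weight $n-2$ on $\Sigma$. In the same way, the first three lines give local formulas of weights $n$, $n-1$, and $n-1$ on $M$, $\CD$, and $\CR$.

Lemma \ref{lem:normal} now turns these into globally defined invariant integrands. Those on $M$ and $\CD$ do not involve $S$, since on dense subsets they can be computed in charts where we took $S=0$. The other two involve only the jets of $S$ along $\CR$, since the extension of $S$ was independent of $x_m$. This completes the proof of Theorem \ref{thm:exist}. \qed

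\begin{thebibliography}{99}

\bibitem{BDG} M. van den Berg, S. Desjardins, and P. Gilkey, \emph{Functoriality and heat content asymptotics for operators of Laplace type}, Topol. Methods Nonlinear Anal. \textbf{2} (1993), 147--162.

\bibitem{BG} M. van den Berg and P. Gilkey, \emph{Heat content asymptotics of a Riemannian manifold with boundary}, J. Funct. Anal. \textbf{120} (1994), 48--71.

\bibitem{BGKK} M. van den Berg, P. Gilkey, K. Kirsten, and V. A. Kozlov, \emph{Heat content asymptotics for Riemannian manifolds with Zaremba boundary conditions}, arXiv:math-ph/0506076. All our comparisons are with the arXiv text.

\bibitem{BS} J. Br\"uning and R. Seeley, \emph{Regular singular asymptotics}, Adv. Math. \textbf{58} (1985), 133--148.

\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet, and E. Tr\'elat, \emph{Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results}, arXiv:2004.06461.

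\bibitem{Da} E. B. Davies, \emph{Heat kernel bounds, conservation of probability and the Feller property}, J. Anal. Math. \textbf{58} (1992), 99--119.

\bibitem{FG} S. Farrington and K. Gittins, \emph{Heat flow in polygons with reflecting edges}, arXiv:2210.06834.

\bibitem{Ga} M. P. Gaffney, \emph{The conservation property of the heat equation on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{12} (1959), 1--11.

\bibitem{Ge} E. Getzler, \emph{A short proof of the local Atiyah--Singer index theorem}, Topology \textbf{25} (1986), 111--117.

\bibitem{Gi} P. Gilkey, \emph{Asymptotic Formulae in Spectral Geometry}, Chapman \& Hall/CRC, 2004.

\bibitem{Kac} M. Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly \textbf{73} (1966), no. 4, part II, 1--23.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

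\bibitem{MO} P. J. Mahon and K. B. Oldham, \emph{Diffusion-controlled chronoamperometry at a disk electrode}, Anal. Chem. \textbf{77} (2005), 6100--6101.

\bibitem{Sch} N. Schilling, \emph{Short-time heat content asymptotics via the wave and eikonal equations}, arXiv:2001.08789.

\bibitem{Se} R. Seeley, \emph{Trace expansions for the Zaremba problem}, Comm. Partial Differential Equations \textbf{27} (2002), 2403--2421.

\bibitem{So} A. Sommerfeld, \emph{Mathematische Theorie der Diffraction}, Math. Ann. \textbf{47} (1896), 317--374.

\end{thebibliography}
\end{document}
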